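\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Recovering the atom-surface potential from a surface-modified Wannier-Stark ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the Raman spectrum of atoms in a vertical 1D optical lattice reveals about their interaction with the mirror. Beyond a fixed distance, the potential may be any superposition of decaying exponentials, which covers Casimir-Polder and Yukawa forces. At shorter range it is left unspecified. We prove that the level shifts are the Laplace transform, in the site index, of a measure given by a series that converges at every strength of the potential. The remainder falls faster than any exponential, and no single-band approximation is made. We then invert this relation explicitly, so that the lines of the distant levels return the long-range potential as a function, with no short-range model. Uniqueness is unconditional for analytic superpositions, and in general can fail only at a zero of one function fixed by the bare lattice. With exact data, a Yukawa term can be separated from an unknown Casimir-Polder background.
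\end{abstract}

\maketitle

\section{Introduction}

Cold atoms held in a vertical optical lattice are among the most sensitive local probes of weak forces. The FORCA-G project uses them to measure the Casimir-Polder (CP) interaction with a mirror and to search for short-range deviations from Newtonian gravity~\cite{Wolf2007}. The sensor now resolves a few quectonewtons and has given evidence of the CP force~\cite{Balland2024}.

The measured quantities are Raman frequencies between Wannier-Stark (WS) levels. Far from the mirror these levels are equally spaced, and near it they are shifted. The shift of a level is not the value of the potential at its site. A WS state spreads over several wells~\cite{Alauze2018}, it is deformed by the potential, and its tail reaches the surface, where the interaction is poorly known.

Messina \emph{et al.} averaged the CP potential over the states of a lattice bounded by a hard wall, and found that this first-order shift diverges~\cite{Messina2011}. Maury \emph{et al.} removed the divergence by joining the CP potential to a Lennard-Jones well and computing the spectrum numerically~\cite{Maury2016}. They obtained loosely bound atom-surface states, together with a ladder that hardly depends on the well except at avoided crossings. They also estimated how accurately one coefficient, $C_3$, could be fitted to the Raman lines. Their calculation is the one used to analyze the experiment~\cite{Balland2024}. Ladders in slowly varying potentials have also been studied within a single band~\cite{Merlin2023}. All these works start from a prescribed potential. They do not decide whether the spectrum determines the potential, nor how to recover it.

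In this article we address both questions for the full Schr\"odinger equation of Ref.~\cite{Maury2016}. We first give a formula for the distant levels that holds for a whole class of long-range potentials, of any strength. We then invert it. The fit of one coefficient is thereby replaced by the reconstruction of a function, and the Lennard-Jones model is no longer needed.

The guiding idea comes from Martin, who related the Laplace transform of a potential, interval by interval, to the left-hand cut of the scattering amplitude~\cite{Martin1961}. Simon's inverse spectral theory likewise converts exponentially accurate asymptotics into local information~\cite{Simon1999}. A linear filter in the Laplace variable is familiar in force microscopy~\cite{Sader2004}. For the Stark operator without a lattice, Korotyaev proved that the set of all resonances determines a compactly supported potential~\cite{Korotyaev2017}. Here the potential has infinite range, and we use only the real parts of the resonances in the tail of one ladder.

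Section~\ref{sec:pot} specifies the potentials and the levels. Section~\ref{sec:ladder} derives the formula for the ladder, and Sec.~\ref{sec:inv} inverts it.

\section{The atom-surface potential}
\label{sec:pot}

We measure distances in lattice periods and energies in units of $E_r/\pi^2$, where $E_r$ is the recoil energy. With the $z$ axis pointing down from the mirror, the atom obeys
\begin{equation}
\label{eq:schrod}
-\phi''+\left[u(z)-fz+V_{\rm s}(z)\right]\phi=E\phi ,
\end{equation}
where $u(z)=U\sin^2\pi z$ and $f>0$ is the Bloch energy. In FORCA-G, $f\approx0.69$. Below, $C$ and $c$ denote positive constants whose values may change from line to line.

Beyond some distance $b>0$ we assume that $V_{\rm s}$ equals
\begin{equation}
\label{eq:V}
V(z)=\int_{(0,\infty)}\ee^{-\kappa z}\,\dd\mu(\kappa),
\end{equation}
where $\mu$ is a real signed measure with $\|\mu\|_b<\infty$. Here and for other measures,
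\begin{equation}
\|\mu\|_x=\int\ee^{-\kappa x}\,\dd|\mu|(\kappa).
\end{equation}
Thus $V$ is analytic for $\Re z>b$, and $|V(z)|\le\|\mu\|_{\Re z}$. Since $\mu$ has no mass at the origin, $\|\mu\|_x\to0$ as $x\to\infty$.

The Lifshitz formula for a planar mirror, Eq.~(3) of Ref.~\cite{Maury2016}, takes the form~\eqref{eq:V} when twice the normal decay constant is used as integration variable. The reflection amplitudes are bounded by one, so $\mu$ has a density which is $O(\kappa^2)$ near the origin, at any temperature. A Yukawa force from a planar source adds a point mass to $\mu$.

On $(0,b)$, $V_{\rm s}$ is any piecewise continuous function whose real part is bounded below and whose imaginary part is bounded. This includes Lennard-Jones wells and absorbing surfaces. We denote by $\phi$ the solution that vanishes at $z=0$ and has finite energy there. Only two of its standard properties will be used. The pair $(\phi(b),\phi'(b))$ can be chosen nonzero and analytic in $E$. Moreover, an integration by parts gives
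\begin{equation}
\label{eq:pos}
\Re\big[\overline{\phi(b)}\,\phi'(b)\big]>0
\end{equation}
as soon as $\Re E$ is sufficiently negative.

As the atoms can fall out of the lattice, the levels are Siegert energies, at which $\phi$ is purely outgoing. We characterize them by complex translation~\cite{Herbst1981}. Fix $\theta>0$ and set $P=E+fz-u-V$ on the line $z=t+i\theta$. As $t\to+\infty$, $P\simeq ft$ while $P'$ and $P''$ stay bounded. The Liouville-Green theorem~\cite{Eastham1989} then gives two solutions asymptotic to $P^{-1/4}\exp(\pm i\int\!\sqrt P\,)$. The periodic part of $\Im P$ has zero mean, so
\begin{equation}
\Im\int^z\!\sqrt P\simeq(\Im E+f\theta)\sqrt{t/f}.
\end{equation}
For $\Im E>-f\theta$ the outgoing solution is therefore $O(\ee^{-c\sqrt t})$, and the other one grows. Hence $E$ is a Siegert energy exactly when the continuation of $\phi$ to this line is square integrable at $+\infty$.

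The bare lattice is described on $L^2(\mathbb R)$ by
\begin{equation}
H_0=-\partial_t^2+u(y)-fy,\qquad y=t+i\theta .
\end{equation}
\emph{We assume throughout that $H_0$ has an isolated, algebraically simple eigenvalue $\cE$ with $\Im\cE>-f\theta$.} This says that the bare lattice has a nondegenerate WS ladder, $\cE-fn$ with $n\in\mathbb Z$. Existence theorems for such ladders are given in Refs.~\cite{Agler1985,Sacchetti2014}. The eigenfunction $\psi$ is normalized by $\int\psi^2\,\dd t=1$.

\section{The surface-modified ladder}
\label{sec:ladder}

A small bounded perturbation $W(t)$ of $H_0$ shifts $\cE$ by
\begin{equation}
\label{eq:RS}
\lambda(W)=\sum_{j\ge1}\Lambda_j(W,\dots,W),
\end{equation}
where the $\Lambda_j$ are the symmetric multilinear forms of Rayleigh-Schr\"odinger theory. For instance $\Lambda_1(W)=\int\psi^2W$ and $\Lambda_2(W,W')=-\int\psi WRW'\psi$, with $R$ the reduced resolvent of $H_0$ at $\cE$. We evaluate these forms on truncated exponentials,
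\begin{align}
w_{\kappa,l}(t)&=\ee^{-\kappa y}\,\Theta(t+l),\\
\rho_j^{(l)}(\kappa_1,\dots,\kappa_j)&=\Lambda_j(w_{\kappa_1,l},\dots,w_{\kappa_j,l}),
\end{align}
where $\Theta$ is the Heaviside function, and we set $\rho_j=\lim_{l\to\infty}\rho_j^{(l)}$. These kernels depend on the bare lattice only. The first is
\begin{equation}
\label{eq:rho1}
\rho_1(\kappa)=\int\psi^2\,\ee^{-\kappa y}\,\dd t .
\end{equation}
They define the \emph{ladder measure} $\nu=\sum_{j\ge1}\nu_j$, where
\begin{equation}
\label{eq:nu}
\nu_j(S)=\!\!\int\limits_{\kappa_1+\dots+\kappa_j\in S}\!\!\rho_j(\kappa_1,\dots,\kappa_j)\prod_{i=1}^j\dd\mu(\kappa_i).
\end{equation}

We look for the level of site $n$ in the disc
\begin{equation}
D_n=\{E:\ |E-\cE+fn|\le\zeta_0\},
\end{equation}
whose radius is fixed below by the bare lattice. Let $k=\sqrt{fn}$ and $a(z)=|\phi(z)|+|\phi'(z)|/k$. We call the site \emph{regular} if $a(b+1)\ge a(b)$ for every $E\in D_n$. This excludes a wave that decays away from the surface, as a bound atom-surface state does. Such states cause the avoided crossings of Ref.~\cite{Maury2016}.

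\medskip
\noindent\textbf{Theorem 1.} \emph{The kernels $\rho_j$ exist, and for every $\mu$ the series $\sum_j\nu_j$ converges in total variation on each bounded interval. All but finitely many sites are regular. Given $0<f'<f$, there are constants $x_0$, $n_0$ and $C$, independent of the potential on $(0,b)$, with the following property. For each regular site $n\ge n_0$, the disc $D_n$ contains exactly one Siegert energy $E_n$, and for all $K>0$}
\begin{multline}
\label{eq:main}
\Big|E_n-\cE+fn-\int_{(0,K]}\ee^{-\kappa n}\,\dd\nu(\kappa)\Big|\\
\le C\exp\Big[-K(n-x_0-1)+\frac{K^3}{12f'}\Big].
\end{multline}

The choice $K=2\sqrt{f'(n-x_0-1)}$ makes the remainder $C\exp[-\frac43\sqrt{f'}\,(n-x_0-1)^{3/2}]$. Setting $K=\infty$ in the term $\nu_1$ would formally give back the divergent average of the CP potential. The finite $K$ removes this divergence without any model of the surface. The next three subsections prove the theorem.

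\subsection{Response of a Wannier-Stark level}

Choose $\zeta_0<\Im\cE+f\theta$ so small that $\cE$ is the only point of the spectrum of $H_0$ within distance $\zeta_0$ of $\cE$. By analytic perturbation theory~\cite{Kato1976}, there is $\eta>0$ such that, for $\|W\|_\infty<\eta$, the only spectrum of $H_0+W$ in that disc is a simple eigenvalue $\cE+\lambda(W)$. The function $\lambda$ is analytic, $|\lambda|\le\zeta_0/2$, and the spectral projector is uniformly bounded. The operator is complex symmetric, so the derivative of $\lambda$ is
\begin{equation}
\label{eq:HF}
D\lambda(W)[W']=\frac{\int\psi_W^2W'}{\int\psi_W^2},
\end{equation}
where $\psi_W$ is the eigenfunction. The norm of the projector equals $\|\psi_W\|^2/|\int\psi_W^2|$, so this ratio is bounded.

We need the decay of $\psi_W$ towards the mirror, which follows from Agmon's method~\cite{Agmon1982}. Fix $\beta$ with $\frac23\sqrt{f'}<\beta<\frac23\sqrt f$, and write the eigenvalue equation as $\psi_W''=Q\psi_W$. For a real Lipschitz weight $g$ of compact support,
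\begin{equation}
\label{eq:agmon}
\int|(g\psi_W)'|^2+\int g^2\Re Q\,|\psi_W|^2=\int g'^2|\psi_W|^2 .
\end{equation}
Since $\Re Q\ge-ft-C$, there is $t_0$, independent of $W$, such that $\Re Q-\frac94\beta^2|t|\ge1$ for $t\le-t_0$. Take $g=\exp\min(\beta|t|^{3/2},N)$, cut off between $-t_0-1$ and $-t_0$ and also at large negative $t$. The last cutoff can be removed because $\psi_W\in L^2$. Letting then $N\to\infty$ gives
\begin{equation}
\label{eq:decay}
\int_{-\infty}^0\ee^{2\beta|t|^{3/2}}|\psi_W|^2\,\dd t\le C\|\psi_W\|^2 .
\end{equation}

Put $\omega_l=\exp(-2\beta l^{3/2})$ for $l\ge0$, and $\omega_{-1}=1$. Equations~\eqref{eq:HF} and \eqref{eq:decay} imply
\begin{equation}
\label{eq:local}
|D\lambda(W)[W']|\le C\omega_l\|W'\|_\infty
\end{equation}
whenever $W'$ vanishes for $t>-l$. Next,
\begin{equation}
\Lambda_j(W_1,\dots,W_j)=\frac{\partial_{s_2}\cdots\partial_{s_j}}{j!}
D\lambda\Big(\sum_{i\ge2}s_iW_i\Big)[W_1]
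\end{equation}
at $s=0$. Cauchy's estimate on the circles $|s_i|=\eta/(j\|W_i\|_\infty)$, together with $j^j\le\ee^jj!$, yields
\begin{equation}
\label{eq:multi}
|\Lambda_j(W_1,\dots,W_j)|\le CA^j\omega_l\prod_i\|W_i\|_\infty ,
\end{equation}
with $A=\ee/\eta$, whenever one of the $W_i$ vanishes for $t>-l$. Without a condition on the supports, Eqs.~\eqref{eq:local} and \eqref{eq:multi} hold with $\omega_l$ replaced by $1$.

We now fix an integer $x_0\ge b+3$ such that
\begin{equation}
\label{eq:x0}
A\|\mu\|_{x_0-1}\le\tfrac12 .
\end{equation}
This is possible for any $\mu$, however large.

\subsection{Elimination of the short-range potential}

We show that the region near the surface is exactly equivalent to a small bounded perturbation of $H_0$. Let $E=\cE-fn+\zeta$ with $|\zeta|\le\zeta_0$. Consider the polygonal path through $b$, $b+1$, $b+2+i\theta$ and $x_0+i\theta$. On it Eq.~\eqref{eq:schrod} reads $\phi''=(k^2+v)\phi$, with $v$ bounded uniformly in $n$ and $\zeta$.

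There are two solutions $\phi_\pm=\ee^{\pm k(z-b)}\alpha_\pm$ with
\begin{equation}
\alpha_\pm'(z)=\int_{z_\pm}^z\ee^{\mp2k(z-s)}v(s)\alpha_\pm(s)\,\dd s
\end{equation}
and $\alpha_\pm(z_\pm)=1$, where $z_+$ is the start of the path and $z_-$ its end. Along the path $\Re z$ increases at a rate bounded below, so the kernel has integral $O(1/k)$. Iteration gives $\alpha_\pm=1+O(1/k)$ and $\alpha_\pm'=O(1/k)$.

Write $\phi=c_+\phi_++c_-\phi_-$. For large $k$ and $b\le z\le b+1$, the amplitude $a(z)$ lies between two constant multiples of
\begin{equation}
|c_+|\ee^{k(z-b)}+|c_-|\ee^{-k(z-b)} .
\end{equation}
If $a(b+1)<a(b)$, then $|c_+|\le C\ee^{-k}|c_-|$, and therefore
\begin{equation}
\Re\big[\overline{\phi(b)}\,\phi'(b)\big]=-k|c_-|^2[1+O(1/k)] .
\end{equation}
For large $n$ this contradicts Eq.~\eqref{eq:pos}. Hence only finitely many sites are irregular.

At a regular site we have instead $|c_-|\le C\ee^{k}|c_+|$. On the segment $I$ from $x_0-1+i\theta$ to $x_0+i\theta$, where $\Re z-b\ge2$, it follows that $|c_-\phi_-|\le C\ee^{-3k}|c_+\phi_+|$. So $\phi$ does not vanish on $I$, and there
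\begin{equation}
\label{eq:m}
m\equiv\phi'/\phi=k+O(1/k).
\end{equation}
The constant in this estimate does not involve the potential on $(0,b)$.

On the half-line $\Im z=\theta$, $\Re z\le x_0$, define $p=\sqrt{u-fz-E}$ with $\Re p>0$. There $\Re p^2\ge k^2-C$, so that $p'=O(1/k)$. On $I$ we also have $p=k+O(1/k)$, hence $\Delta\equiv m-p=O(1/k)$. Let $\chi$ rise smoothly from $0$ to $1$ along $I$ and vanish to its left. Set $M=(1-\chi)p+\chi m$. From $m'+m^2=p^2+V$ we obtain $M'+M^2=p^2+W_\zeta$, where
\begin{equation}
\label{eq:W}
W_\zeta=\chi V+(1-\chi)p'+\chi'\Delta-\chi(1-\chi)\Delta^2 .
\end{equation}
We extend $W_\zeta$ by $V$ for $\Re z>x_0$ and regard it as a function of $y=z-n$. It is analytic in $\zeta$. By Eq.~\eqref{eq:x0}, $\|W_\zeta\|_\infty<\eta$ for $n\ge n_0$, with $n_0$ independent of the potential on $(0,b)$.

Let $\tilde\phi$ equal $\phi$ to the right of $x_0+i\theta$ and have logarithmic derivative $M$ to the left. Then $(H_0+W_\zeta)\tilde\phi=(\cE+\zeta)\tilde\phi$. This solution is square integrable at $-\infty$. It is the only such solution up to a factor, since the equation is of limit-point type there. Consequently $E$ is a Siegert energy if and only if $\cE+\zeta$ is an eigenvalue of $H_0+W_\zeta$, that is,
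\begin{equation}
\zeta=\lambda(W_\zeta).
\end{equation}
As $|\lambda|\le\zeta_0/2$, Rouch\'e's theorem gives exactly one root in $|\zeta|\le\zeta_0$. This root defines $E_n$.

Finally, let $L=n-x_0$ and
\begin{equation}
V_n(t)=V(n+y)\,\Theta(t+L).
\end{equation}
The difference $W_\zeta-V_n$ vanishes for $t>-L$. Integrating Eq.~\eqref{eq:local} along the segment from $V_n$ to $W_\zeta$ gives
\begin{equation}
\label{eq:trunc}
|E_n-\cE+fn-\lambda(V_n)|\le C\omega_L .
\end{equation}

\subsection{Summation of the series}

We have $\|w_{\kappa,l}\|_\infty=\ee^{\kappa l}$, and $w_{\kappa,l}-w_{\kappa,l-1}$ vanishes for $t>1-l$. Set $\rho_j^{(-1)}=0$. Changing one argument at a time in Eq.~\eqref{eq:multi}, we find for every integer $l\ge0$
\begin{equation}
\label{eq:tele}
|\rho_j^{(l)}-\rho_j^{(l-1)}|\le CjA^j\omega_{l-1}\,\ee^{l(\kappa_1+\dots+\kappa_j)} .
\end{equation}
The right side is summable in $l$. So $\rho_j$ exists, and there are constants $B_K$ such that
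\begin{equation}
\label{eq:rhobound}
|\rho_j|\le B_K(2A)^j\quad\text{if }\kappa_1+\dots+\kappa_j\le K .
\end{equation}

Let $\nu^{(l)}$ be the sum over $j$ of the measures~\eqref{eq:nu}, with $\rho_j$ replaced by $\rho_j^{(l)}-\rho_j^{(l-1)}$. By Eqs.~\eqref{eq:x0} and \eqref{eq:tele},
\begin{equation}
\label{eq:nul}
\|\nu^{(l)}\|_{l+x_0}\le C\omega_{l-1}\sum_jj\,(A\|\mu\|_{x_0})^j\le C\omega_{l-1}.
\end{equation}
The double series in $j$ and $l$ therefore converges absolutely, in total variation, on every interval $(0,K]$. Its sum is $\nu=\sum_j\nu_j=\sum_l\nu^{(l)}$.

Inserting $V_n=\int\ee^{-\kappa n}w_{\kappa,L}\,\dd\mu(\kappa)$ in Eq.~\eqref{eq:RS} gives $\lambda(V_n)=\sum_{l\le L}\int\ee^{-\kappa n}\dd\nu^{(l)}$. Hence
\begin{multline}
\lambda(V_n)-\int_{(0,K]}\ee^{-\kappa n}\dd\nu=\sum_{l\le L}\int_{\kappa>K}\ee^{-\kappa n}\dd\nu^{(l)}\\
-\sum_{l>L}\int_{\kappa\le K}\ee^{-\kappa n}\dd\nu^{(l)} .
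\end{multline}
In both sums $\ee^{-\kappa n}\le\ee^{-\kappa(l+x_0)}\ee^{-K(L-l)}$. By Eq.~\eqref{eq:nul} the difference is at most
\begin{equation}
\label{eq:sum}
C\,\ee^{-KL}\sum_{l\ge0}\omega_{l-1}\ee^{Kl}.
\end{equation}
The term $l=L$ of this sum also bounds the error in Eq.~\eqref{eq:trunc}. For $s\ge0$,
\begin{equation}
Ks-\tfrac43\sqrt{f'}\,s^{3/2}\le\frac{K^3}{12f'} .
\end{equation}
Taking $s=l-1$ and using $2\beta>\frac43\sqrt{f'}$, we bound the sum in Eq.~\eqref{eq:sum} by $C\exp(K+K^3/12f')$. This proves Eq.~\eqref{eq:main} and completes the proof of Theorem~1.

\section{Inversion of the Raman spectrum}
\label{sec:inv}

An experiment typically drives transitions with one fixed site separation $q\ge1$, for instance $q=6$ in Ref.~\cite{Balland2024}. The data are the departures of these lines from their bare position,
\begin{equation}
d_n=\Re(E_{n+q}-E_n)+qf .
\end{equation}
We use them only for large $n$, and we do not use the widths. The lattice enters mainly through
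\begin{equation}
r(\kappa)=\Re\rho_1(\kappa).
\end{equation}
By Eqs.~\eqref{eq:rho1} and \eqref{eq:decay}, $r$ is real analytic for $\kappa>0$ and continuous at the origin, with $r(0)=1$. Its zeros are thus isolated. Let $K_*>0$ be the first one, with $K_*=\infty$ if there is none.

\subsection{From the lines to the ladder measure}

Define $\dd\sigma=(\ee^{-q\kappa}-1)\,\dd\Re\nu$. For each fixed $K$, Theorem~1 gives
\begin{equation}
\label{eq:dn}
d_n=\int_{(0,K]}\ee^{-\kappa n}\dd\sigma+O(\ee^{-Kn}).
\end{equation}
Such asymptotic Laplace transforms can be inverted~\cite{Baeumer2003}. We use Phragm\'en's formula~\cite{Phragmen1904}, which involves only distant levels:
\begin{equation}
\label{eq:phragmen}
F(\kappa_0)=\lim_{N\to\infty}\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}\,\ee^{jN\kappa_0}\,d_{jN}.
\end{equation}
Insert Eq.~\eqref{eq:dn} with some $K>\kappa_0$. The remainder contributes at most $C[\exp(\ee^{N(\kappa_0-K)})-1]$, which tends to zero. The integral contributes
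\begin{equation}
\int_{(0,K]}\big[1-\exp\big(-\ee^{N(\kappa_0-\kappa)}\big)\big]\dd\sigma(\kappa).
\end{equation}
By dominated convergence,
\begin{equation}
\label{eq:F}
F(\kappa_0)=\sigma\big((0,\kappa_0)\big)+(1-\ee^{-1})\,\sigma(\{\kappa_0\}).
\end{equation}
Any tail of the sequence $d_n$ therefore determines $\sigma$, and hence $\Re\nu$, on the whole positive axis.

\subsection{Determination of the potential}

It remains to solve
\begin{equation}
\label{eq:volterra}
\Re\nu=r\mu+\mathcal N[\mu],\qquad\mathcal N[\mu]=\sum_{j\ge2}\Re\nu_j .
\end{equation}
Decay constants add in Eq.~\eqref{eq:nu}. The restriction of $\nu$ to $(0,K]$ thus depends only on that of $\mu$, and Eq.~\eqref{eq:volterra} is of Volterra type.

\medskip
\noindent\textbf{Theorem 2.} \emph{(i) For $K<K_*$, the map $\mu\mapsto\Re\nu$ is a bijection of the finite real measures on $(0,K]$. Whatever the strength of the potential, $\mu$ is the limit in total variation of}
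\begin{equation}
\label{eq:iter}
\mu^{[0]}=0,\qquad\mu^{[i+1]}=\frac{\Re\nu-\mathcal N[\mu^{[i]}]}{r}.
\end{equation}

\emph{(ii) Suppose that two surfaces, with measures $\mu_1,\mu_2$ and any short-range potentials, have the same $d_n$ for all large $n$. Then either $\mu_1=\mu_2$, or the lowest point of the support of $\mu_1-\mu_2$ is a zero of $r$. In particular $V_1-V_2=O(\ee^{-K_*z})$ if $K_*$ is finite.}

\emph{(iii) In the situation of (ii), $V_1=V_2$ for all $z\ge b$ in each of the following cases:}
\begin{itemize}
\item[(a)] \emph{both measures have real-analytic densities on $(0,\infty)$;}
\item[(b)] \emph{both have densities that are $O(\kappa^2)$ near the origin, and $r$ has no zero of multiplicity greater than two;}
\item[(c)] \emph{the lines agree at one or more lattice depths whose functions $r$ have no common zero.}
\end{itemize}

\medskip
For the proof we restrict all measures to $(0,K]$, where every norm $\|\cdot\|_x$ is equivalent to the total variation. These norms are submultiplicative under convolution. Let $\delta\mu=\mu_1-\mu_2$ and $\mu_+=|\mu_1|+|\mu_2|$. Changing one factor at a time in Eq.~\eqref{eq:nu} and using Eq.~\eqref{eq:rhobound}, we obtain the inequality between measures
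\begin{equation}
\label{eq:lip}
\big|\mathcal N[\mu_1]-\mathcal N[\mu_2]\big|\le\tau*|\delta\mu|,
\end{equation}
where
\begin{equation}
\label{eq:tau}
\tau=B_K\sum_{j\ge2}j\,(2A)^j\mu_+^{*(j-1)} .
\end{equation}
The series converges in $\|\cdot\|_x$ for large $x$, because $\|\mu_+\|_x\to0$. So $\tau$ is a finite measure with no mass at the origin.

We first prove (ii). Suppose $\delta\mu\ne0$, let $\kappa_0\ge0$ be the lowest point of its support, and take $K>\kappa_0$. By Eq.~\eqref{eq:F} the two surfaces have the same $\Re\nu$, so
\begin{equation}
\label{eq:ineq}
|r|\,|\delta\mu|\le\tau*|\delta\mu| .
\end{equation}
Integrate over $J_s=[\kappa_0,\kappa_0+s]$ and write $S(s)=|\delta\mu|(J_s)$, which is positive for $s>0$. This gives
\begin{equation}
S(s)\min_{J_s}|r|\le\tau\big((0,s]\big)\,S(s).
\end{equation}
Dividing by $S(s)$ and letting $s\to0$ yields $r(\kappa_0)=0$. The bound on $V_1-V_2$ then follows from Eq.~\eqref{eq:V}.

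Case (c) of (iii) is immediate. In case (a), the analytic density of $\delta\mu$ vanishes on $(0,K_*)$, hence everywhere. In case (b), $\tau$ is the convolution of $\mu_+$ with a finite measure, so its density is $O(\kappa^2)$ near the origin. Equation~\eqref{eq:ineq} becomes
\begin{equation}
|r(\kappa_0+s)|\,S'(s)\le Cs^2S(s)
\end{equation}
for almost all small $s$. By hypothesis $|r(\kappa_0+s)|\ge cs^2$, so $S'\le CS$. Since $S(0)=0$, Gronwall's lemma gives $S=0$ for small $s$, a contradiction.

For (i), injectivity follows from the argument given for (ii). Let $r_K>0$ be the minimum of $r$ on $[0,K]$. By Eq.~\eqref{eq:tau} there is $\epsilon>0$, independent of $x$, such that $\|\tau\|_x\le r_K/2$ whenever $\|\mu_1\|_x,\|\mu_2\|_x\le\epsilon$. Given any finite real measure in the role of $\Re\nu$, choose $x$ so large that $\|\Re\nu\|_x\le r_K\epsilon/2$. The map in Eq.~\eqref{eq:iter} then sends the ball $\|\mu\|_x\le\epsilon$ into itself, and it contracts by a factor $1/2$. Its fixed point solves Eq.~\eqref{eq:volterra}. This completes the proof.

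Case (a) needs no condition on $r$. It covers all finite sums of inverse powers, and the usual interpolation $-C_4/[z^3(z+\ell)]$ between the van der Waals and retarded regimes. Case (b) covers the CP potential of any planar mirror at any temperature.

The conditions on $r$ concern the bare lattice alone. Zeros can arise only because the WS state is complex, since a real state makes the integrand of Eq.~\eqref{eq:rho1} non-negative on the real axis. For example, in the single-band approximation with hopping energy $J$, the state has amplitudes $J_s(\xi)$ with $\xi=2J/f$. The addition theorem for Bessel functions then gives
\begin{equation}
\label{eq:I0}
r(\kappa)=\sum_sJ_s(\xi)^2\ee^{-\kappa s}=I_0\big(2\xi\sinh\tfrac\kappa2\big)\ge1 .
\end{equation}
For the exact Siegert state we have not proved a quantitative lower bound on $K_*$, nor excluded zeros of high multiplicity.

\subsection{Separation of a Yukawa force}

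Suppose that $V$ is the sum of a term $Y\ee^{-\kappa_0z}$ and of an unknown background whose measure has no point mass, such as a CP potential. On bounded intervals, $|\nu_j|$ is at most a constant times $|\mu|^{*j}$. A convolution has no point mass if one of its factors has none. Hence $\nu_j$ can have a point mass only at $j\kappa_0$, and Eq.~\eqref{eq:F} gives
\begin{equation}
\label{eq:jump}
F(\kappa_0^+)-F(\kappa_0^-)=(\ee^{-q\kappa_0}-1)\,r(\kappa_0)\,Y .
\end{equation}
Provided $r(\kappa_0)\neq0$, the position of the first jump of $F$ gives the range of the Yukawa force, and its height gives the strength. The background drops out to all orders.

This is a statement about exact data. Like any Laplace inversion, Eq.~\eqref{eq:phragmen} amplifies noise, and at finite precision a narrow peak in $\mu$ cannot be told from a point mass.

\subsection{Reconstruction from a few lines}

The potential near a given site can be recovered from finitely many lines. Assume that $|\mu|((0,s])=O(s^\gamma)$ as $s\to0$, with $\gamma>0$. The $i$th derivative of $V$ is then $O((\Re z)^{-\gamma-i})$, and $\gamma=3$ for the thermal CP potential. Let $G(z)=V(z+q)-V(z)$.

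\medskip
\noindent\textbf{Theorem 3.} \emph{For each integer $N\ge1$ there are real numbers $h_0,\dots,h_{N-1}$, depending only on the bare lattice, such that}
\begin{equation}
\label{eq:stencil}
G(n)=\sum_{i=0}^{N-1}h_i\,d_{n+i}+O\big(n^{-\gamma-1-N}+n^{-2\gamma-2}\big).
\end{equation}
\emph{With $m_j=\Re\int\psi^2y^j\,\dd t$, they are fixed by}
\begin{equation}
\label{eq:coef}
\sum_{i<N}h_i\ee^{-i\kappa}\,\sum_{j<N}\frac{m_j(-\kappa)^j}{j!}=1+O(\kappa^N).
\end{equation}

\medskip
The moments exist because of the decay of $\psi$ at both ends. As $m_0=1$, Eq.~\eqref{eq:coef} reduces to a Vandermonde system, which has a unique solution.

To prove Eq.~\eqref{eq:stencil}, write $\psi_W=\psi+\varphi$ with $\int\psi\varphi=0$, and let $\Pi$ be the spectral projector complementary to $\psi$. The eigenvalue equation splits into $\lambda=\int\psi W(\psi+\varphi)$ and
\begin{equation}
\Pi(H_0-\cE-\lambda+W)\varphi=-\Pi W\psi .
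\end{equation}
If $\eta$ was chosen small enough, the operator on the left has a uniformly bounded inverse on the range of $\Pi$. Thus
\begin{equation}
\Big|\lambda(W)-\int\psi^2W\Big|\le C\|W\psi\|^2 .
\end{equation}
We apply this to $W=V_n-V(n)$, noting that $\lambda(V_n)=V(n)+\lambda(W)$ for large $n$. For $t>-n/2$ we have $|W|\le Cn^{-\gamma-1}|y|$, and the region $t\le-n/2$ is negligible by Eq.~\eqref{eq:decay}. Together with Eq.~\eqref{eq:trunc}, this gives
\begin{equation}
E_n-\cE+fn=\int\psi^2V_n+O(n^{-2\gamma-2}).
\end{equation}
Taking differences and expanding $G(n+y)$ about $n$, we find
\begin{equation}
\label{eq:moments}
d_n=\sum_{j<N}\frac{m_j}{j!}G^{(j)}(n)+O\big(n^{-\gamma-1-N}+n^{-2\gamma-2}\big).
\end{equation}
We now expand each $G^{(j)}(n+i)$ about $n$. By Eq.~\eqref{eq:coef}, with $-\kappa$ standing for $\partial_z$, the derivatives of orders $1$ to $N-1$ cancel in $\sum_ih_id_{n+i}$. This proves Eq.~\eqref{eq:stencil}.

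The correction matters in practice. Take the rms width of three sites quoted in Ref.~\cite{Alauze2018} and a force decreasing as $z^{-4}$. The term $j=2$ in Eq.~\eqref{eq:moments} then has relative size $90/n^2$, about $10\%$ at $8\,\mu$m. For $\gamma=3$, four adjacent lines reduce the relative bias to $O(n^{-4})$, with no assumption on the shape of the potential within our class. An uncertainty $\varepsilon$ on each line adds an error of at most $\varepsilon\sum_i|h_i|$.

\section{Conclusion}

We have expressed the surface-modified Wannier-Stark ladder through a series that converges for long-range potentials of any strength, and we have inverted it. Under the conditions of Theorem~2, one family of Raman lines, known only beyond an arbitrary distance, fixes the potential for all $z\ge b$. This includes distances shorter than those of the sites that are probed. The outgoing solution is then known at every energy, so that the loosely bound states of Ref.~\cite{Maury2016} become a measurement of the short-range boundary condition alone.

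Our results assume a simple bare resonance and site-resolved lines. The constants $n_0$ and $C$ have not been evaluated, and the first few levels still call for a numerical treatment. The inversion returns the total potential, and does not by itself distinguish the CP force from the stray fields of adsorbed atoms.

\begin{thebibliography}{99}
\bibitem{Wolf2007} P. Wolf, P. Lemonde, A. Lambrecht, S. Bize, A. Landragin and A. Clairon, \emph{From optical lattice clocks to the measurement of forces in the Casimir regime}, Phys. Rev. A \textbf{75}, 063608 (2007).
\bibitem{Balland2024} Y. Balland, L. Absil and F. Pereira dos Santos, \emph{Quectonewton local force sensor}, Phys. Rev. Lett. \textbf{133}, 113403 (2024).
\bibitem{Alauze2018} X. Alauze, A. Bonnin, C. Solaro and F. Pereira dos Santos, \emph{A trapped ultracold atom force sensor with a $\mu$m-scale spatial resolution}, New J. Phys. \textbf{20}, 083014 (2018).
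\bibitem{Messina2011} R. Messina, S. Pelisson, M.-C. Angonin and P. Wolf, \emph{Atomic states in optical traps near a planar surface}, Phys. Rev. A \textbf{83}, 052111 (2011).
\bibitem{Maury2016} A. Maury, M. Donaire, M.-P. Gorza, A. Lambrecht and R. Gu\'erout, \emph{Surface-modified Wannier-Stark states in a 1D optical lattice}, Phys. Rev. A \textbf{94}, 053602 (2016); arXiv:1609.06934.
\bibitem{Merlin2023} R. Merlin, \emph{Perturbed periodic lattices: sharp crossover between effective-mass-like states and Wannier-Stark-like ladders}, arXiv:2304.12215.
\bibitem{Martin1961} A. Martin, \emph{$S$-matrix, left-hand cut discontinuity and potential}, Nuovo Cimento \textbf{19}, 1257 (1961).
\bibitem{Simon1999} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. Math. \textbf{150}, 1029 (1999).
\bibitem{Sader2004} J. E. Sader and S. P. Jarvis, \emph{Accurate formulas for interaction force and energy in frequency modulation force spectroscopy}, Appl. Phys. Lett. \textbf{84}, 1801 (2004).
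\bibitem{Korotyaev2017} E. L. Korotyaev, \emph{Resonances for 1D Stark operators}, J. Spectr. Theory \textbf{7}, 699 (2017).
\bibitem{Herbst1981} I. W. Herbst and J. S. Howland, \emph{The Stark ladder and other one-dimensional external field problems}, Commun. Math. Phys. \textbf{80}, 23 (1981).
\bibitem{Eastham1989} M. S. P. Eastham, \emph{The Asymptotic Solution of Linear Differential Systems} (Clarendon, Oxford, 1989), Chaps.~1 and 2.
\bibitem{Agler1985} J. Agler and R. Froese, \emph{Existence of Stark ladder resonances}, Commun. Math. Phys. \textbf{100}, 161 (1985).
\bibitem{Sacchetti2014} A. Sacchetti, \emph{Existence of the Stark-Wannier quantum resonances}, J. Math. Phys. \textbf{55}, 122104 (2014).
\bibitem{Kato1976} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976), Chap.~VII.
\bibitem{Agmon1982} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, Princeton, 1982).
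\bibitem{Baeumer2003} B. Baeumer, \emph{On the inversion of the convolution and Laplace transform}, Trans. Amer. Math. Soc. \textbf{355}, 1201 (2003).
\bibitem{Phragmen1904} E. Phragm\'en, \emph{Sur une extension d'un th\'eor\`eme classique de la th\'eorie des fonctions}, Acta Math. \textbf{28}, 351 (1904).
\end{thebibliography}

\end{document}
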